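\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Ci}{\mathscr{C}^\infty}
\newcommand{\nt}{\big|^{{}^{\rm n.t.}}_{\partial\mathbb{R}^n_{+}}}

\begin{document}

\title[The Dirichlet problem without Green functions]
{The Dirichlet problem for elliptic systems in the half-space without Green functions}
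\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the theorem of Martell, D.~Mitrea, I.~Mitrea, and M.~Mitrea on the well-posedness of the $(\X,\Y)$-Dirichlet problem in $\R^n_+$ for second-order elliptic systems with constant complex coefficients. Uniqueness is obtained by mollifying the solution in the tangential variables and iterating Caccioppoli's inequality. No Green function, fundamental solution, or boundary regularity theory is used, and the Poisson kernel needed for existence is constructed directly. The argument also enlarges the uniqueness class. As a result, the Dirichlet problem is well-posed in every K\"othe function space on which the Hardy-Littlewood maximal operator is bounded, with no condition on the K\"othe dual, and a Fatou type theorem holds for all such systems with the weight $(1+|x'|^n)^{-1}$.
\end{abstract}

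\maketitle

\section{Introduction and Statement of Results}\label{S-1}

Fix integers $n\geq 2$ and $M\geq 1$, together with matrices $A_{rs}\in\CC^{M\times M}$, $1\leq r,s\leq n$. They determine a system acting on $\CC^M$-valued functions, and its symbol:
\begin{equation}\label{L-def}
Lu:=\sum_{r,s=1}^n A_{rs}\,\partial_r\partial_s u,
\qquad
L(\xi):=\sum_{r,s=1}^n\xi_r\xi_s\,A_{rs}.
\end{equation}
Write $\langle\cdot,\cdot\rangle$ for the Hermitian product in $\CC^M$. We always suppose that $L$ is {\tt elliptic} in the sense of Legendre and Hadamard, that is, for some $\kappa_o>0$,
\begin{equation}\label{L-ell}
{\rm Re}\,\big\langle L(\xi)\eta,\eta\big\rangle\geq\kappa_o|\xi|^2|\eta|^2,
\qquad\forall\,\xi\in\R^n,\quad\forall\,\eta\in\CC^M.
\end{equation}
This covers the Laplacian, as well as the Lam\'e system $\mu\Delta+(\lambda+\mu)\nabla{\rm div}$ with $\mu>0$ and $2\mu+\lambda>0$.

Each such system has a Poisson kernel $P^L$ in $\R^n_+:=\{(x',t):x'\in\R^{n-1},\ t>0\}$; see Definition~\ref{def:P}. In \cite{MMMM16}, J.M.\,Martell, D.\,Mitrea, I.\,Mitrea, and M.\,Mitrea showed that, for very general classes of data, convolution with this kernel gives the only solution of the Dirichlet problem. Our purpose is to prove their theorem by elementary means.

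The statement involves the Hardy-Littlewood maximal operator $\cM$ in $\R^{n-1}$, the nontangential maximal operator $\cN$, and the nontangential trace $u\nt$, all recalled in \S\ref{S-2}. As in \cite{MMMM16}, a set $\Y$ of measurable, a.e.~finite functions in $\R^{n-1}$ is a {\tt function lattice} if its nonnegative members are stable under positive multiples and under maxima of pairs, and if $\Y$ contains each measurable $f$ such that $0\leq f\leq g$ a.e.~for some $g\in\Y$. Membership of a $\CC^M$-valued function in a class of scalar functions is understood componentwise. We abbreviate
\begin{equation}\label{W-def}
\W:=L^1\Big(\R^{n-1},\,\frac{dx'}{1+|x'|^n}\Big),
\qquad
\|f\|_{\W}:=\int_{\R^{n-1}}\frac{|f(x')|}{1+|x'|^n}\,dx'.
\end{equation}

\begin{theorem}\label{thm:main}
Suppose that $L$ satisfies \eqref{L-def}-\eqref{L-ell}, and that $\X$, $\Y$ are sets of measurable functions in $\R^{n-1}$ for which
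\begin{equation}\label{hyp}
\X\subset\W,\qquad\Y\subset\W,\qquad
\Y\mbox{ is a function lattice},\qquad\cM\X\subset\Y.
\end{equation}
Then, for each $f\in\X$, exactly one function $u$ satisfies
\begin{equation}\label{BVP}
\left\{
\begin{array}{l}
u\in\Ci(\R^n_+),\quad Lu=0\,\mbox{ in }\,\R^n_+,
\\[4pt]
\cN u\in\Y,
\\[4pt]
u\nt=f\,\mbox{ a.e.~in }\,\R^{n-1}.
\end{array}
\right.
\end{equation}
This function is
\begin{equation}\label{sol}
u(x',t)=(P^L_t\ast f)(x'),\qquad(x',t)\in\R^n_+,
\end{equation}
and, with $C\in[1,\infty)$ determined by $L$ and $n$ {\rm(}the aperture of the cones being fixed{\rm)},
\begin{equation}\label{NM}
\cN u(x')\leq C\,\cM f(x'),\qquad\forall\,x'\in\R^{n-1}.
\end{equation}
\end{theorem}

This contains \cite[Theorem~1.1]{MMMM16}, where the same conclusions are reached with $\Y\subset\W$ replaced by the more restrictive hypothesis
\begin{equation}\label{old-hyp}
\Y\subset L^1\Big(\R^{n-1},\,\frac{1+\log_+|x'|}{1+|x'|^{n-1}}\,dx'\Big).
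\end{equation}
The choice $\X=\{f:\cM f\in\W\}$, $\Y=\W$ gives the second assertion of \cite[Corollary~1.7]{DMMM}, without the assumption made there that $L$ is invariant under the reflection $t\mapsto-t$.

The difficulty in Theorem~\ref{thm:main} is uniqueness, and the idea for it is as follows. Let $u$ be a solution with zero datum, and let $v$ be its convolution in $x'$ with a test function. The tangential derivatives of $v$ are functions of the same kind as $v$, so they are bounded on bounded sets and vanish on the boundary. The equation then bounds $\partial_tv$ as well. Hence Caccioppoli's inequality on half-balls of radius $R$ applies as many times as we wish, and each tangential derivative gains a factor $R^{-1}$. Since $v$ grows at most polynomially, it is a polynomial in $x'$. Its leading coefficients are linear in $t$, bounded, and zero at $t=0$. Therefore $v=0$.

The weaker hypothesis on $\Y$ has a consequence for {\tt K\"othe function spaces} (the Banach function spaces of \cite{BS}). All we need to know about such a space $\X$ is that it is a normed space of measurable, a.e.~finite functions in which, for measurable $f$, the conditions $|f|\leq|g|$ and $g\in\X$ force $f\in\X$ and $\|f\|_\X\leq\|g\|_\X$.

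\begin{corollary}\label{cor:Kothe}
For a K\"othe function space $\X$ on $\R^{n-1}$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\cM$ is bounded on $\X$.
\item[(b)] For each $L$ as in \eqref{L-def}-\eqref{L-ell} and each $f\in\X$, problem \eqref{BVP} with $\Y=\X$ has a unique solution, this solution is \eqref{sol}, and $\|\cN u\|_\X\approx\|f\|_\X$ with constants independent of $f$.
\end{enumerate}
\end{corollary}

Applying this to $\X$ and to its K\"othe dual $\X'$ recovers \cite[Theorem~1.4]{MMMM16}, in which the two spaces are treated jointly.

\medskip

We end the introduction with a discussion of earlier work. For the Laplacian, uniqueness is classically derived from the maximum principle or from reflection, and neither is available for general systems. The proof in \cite{MMMM16} pairs $u$ with the Green function of the transposed system. It requires nontangential maximal estimates for that function and its gradient, and a divergence theorem with nontangential traces; both are quoted there from separate works. The logarithm in \eqref{old-hyp} comes from these estimates. It was removed in \cite{MMMMM}, again by means of the Green function. A full account of this method was recently given by Dindo\v{s}, D.\,Mitrea, I.\,Mitrea, and M.\,Mitrea in \cite{DMMM}. There the Green function is built from the fundamental solution and the Poisson kernel, and is estimated through the Agmon-Douglis-Nirenberg a priori bounds near the boundary. For systems with $t$-independent measurable coefficients, Auscher and Egert \cite{AE} prove uniqueness theorems using abstract single layer potentials.

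Closer in spirit to the present paper is the argument used for H\"older data by Mar\'{\i}n, Martell, and M.\,Mitrea in \cite[\S5]{MMM}; see the survey \cite{MMMM19} for related results. One subtracts a Poisson integral from a vertical translate of the solution, checks that the difference has locally finite energy up to the boundary, and applies a pointwise boundary gradient estimate on large half-balls. Tangential mollification, unlike vertical translation, preserves the zero boundary values. For this reason our uniqueness proof needs no Poisson integral, and the only estimate for $L$ that it uses is Lemma~\ref{lem:Cacc}.

The individual devices employed below are classical. For Caccioppoli's inequality under \eqref{L-ell}, and its iteration to obtain Liouville theorems, see \cite[Chapter~III]{Gia}. Recovering normal derivatives from tangential ones is the principle of partial hypoellipticity at the boundary \cite[Chapter~IV]{Hor}. Our contribution is the observation that these two suffice for uniqueness in \eqref{BVP}. The Poisson kernel, and the contour integrals used to build it, go back to Lopatinski\u{\i} \cite{Lop} and Agmon, Douglis, and Nirenberg \cite{ADN}. Its existence is quoted in \cite{MMMM16}; we include a short construction so that no theorem on elliptic boundary problems has to be assumed. The passage from the kernel to a solution is the usual approximate identity argument, as in \cite{St} and \cite[Lemma~3.3]{MMMM16}.

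\section{Preliminaries and the Poisson Kernel}\label{S-2}

Points of $\R^n$ are written $x=(x',t)$, so that $\partial_n=\partial_t$. Balls in $\R^{n-1}$ are denoted by $B_{n-1}(x',r)$, and $B_R^+:=\{x\in\R^n_+:|x|<R\}$. An aperture $\kappa>0$ is fixed once and for all, and $\Gamma(x'):=\{(y',t)\in\R^n_+:|x'-y'|<\kappa t\}$. We set
\begin{equation}\label{N-def}
\cN u(x'):=\sup_{\Gamma(x')}|u|,
\qquad
u\nt(x'):=\lim_{\Gamma(x')\ni y\to(x',0)}u(y).
\end{equation}
The function $\cN u$ is lower semicontinuous, and $|u(x',t)|\leq\cN u(x')$ for all $t>0$. Next, $\cM f(x')$ is the supremum of the means of $|f|$ over the cubes, with sides parallel to the axes, that contain $x'$. The Fourier transform in $\R^{n-1}$ is $\cF f(\xi'):=\int e^{-ix'\cdot\xi'}f(x')\,dx'$.

By \eqref{L-ell}, the matrix $L(\xi)$ is invertible for $\xi\in\R^n\setminus\{0\}$, with $|L(\xi)^{-1}|\leq\kappa_o^{-1}|\xi|^{-2}$. In particular, $A_{nn}=L(0,\dots,0,1)$ is invertible.

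\begin{definition}\label{def:P}
A smooth function $P:\R^{n-1}\to\CC^{M\times M}$ is a {\tt Poisson kernel} for $L$ if
\begin{equation}\label{P-def}
|P(x')|\leq\frac{C}{(1+|x'|)^n},\qquad\int_{\R^{n-1}}P(x')\,dx'=I,
\end{equation}
and $L$ annihilates the columns of $K(x',t):=P_t(x'):=t^{1-n}P(x'/t)$ in $\R^n_+$.
\end{definition}

This is the notion used in \cite{MMMM16}, where smoothness is deduced from interior regularity instead of being postulated. Corollary~\ref{cor:P} will show that there is only one such kernel, so the one built next is that of \cite{ADN} and \cite{MMMM16}.

\begin{proposition}\label{prop:P}
The system $L$ has a Poisson kernel $P^L$ such that $K(x',t):=P^L_t(x')$ satisfies, for every multi-index $\alpha$,
\begin{equation}\label{K-est}
|\partial^\alpha K(x)|\leq C_\alpha|x|^{1-n-|\alpha|},\qquad\forall\,x\in\R^n_+.
\end{equation}
\end{proposition}

\begin{proof}
For $\xi'\in\R^{n-1}\setminus\{0'\}$ and $t\geq0$, define
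\begin{equation}\label{H-def}
E(\xi',t):=\int_\R e^{it\tau}L(\xi',\tau)^{-1}\,d\tau,
\qquad
H(\xi',t):=E(\xi',t)\,E(\xi',0)^{-1}.
\end{equation}
The last inverse exists. Indeed, if $\eta\neq0$ and $\theta:=L(\xi',\tau)^{-1}\eta$, then ${\rm Re}\,\langle\theta,\eta\rangle={\rm Re}\,\langle\theta,L(\xi',\tau)\theta\rangle>0$, and integration in $\tau$ gives ${\rm Re}\,\langle E(\xi',0)\eta,\eta\rangle>0$. The definition and the substitution $\tau\mapsto\lambda\tau$ show that
\begin{equation}\label{H-hom}
H(\xi',0)=I,\qquad H(\lambda\xi',t)=H(\xi',\lambda t)\quad\mbox{for }\,\lambda>0.
\end{equation}

Let $\xi'$ range over the shell $S:=\{1/4\leq|\xi'|\leq4\}$. The polynomial $\tau\mapsto\det L(\xi',\tau)$ has leading coefficient $\det A_{nn}\neq0$ and no real zeros. As $S$ is compact, one rectangular contour $\Lambda$, lying in a half-plane ${\rm Im}\,\tau\geq c>0$, encloses its zeros in the upper half-plane for all $\xi'\in S$. Since $L(\xi',\tau)^{-1}=O(|\tau|^{-2})$ for large complex $\tau$, Cauchy's theorem lets us replace $\R$ by $\Lambda$ in \eqref{H-def}. It follows that $H$ is smooth on $S\times[0,\infty)$, that $H$ and each of its derivatives are $O(e^{-ct})$ there, and that
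\begin{equation}\label{H-null}
L\big[e^{ix'\cdot\xi'}H(\xi',t)\big]
=-e^{ix'\cdot\xi'}\Big(\oint_\Lambda e^{it\tau}\,d\tau\Big)E(\xi',0)^{-1}=0.
\end{equation}

Choose $\chi\in\Ci_0(B_{n-1}(0',2))$ equal to $1$ on $B_{n-1}(0',1)$, and put
\[
\psi(\xi'):=\chi(\xi')-\chi(2\xi'),
\qquad
\Phi(\cdot,t):=\cF^{-1}\big[\psi\,H(\cdot,t)\big].
\]
Then $\Phi$ is smooth in $\overline{\R^n_+}$ and $L\Phi=0$. Integration by parts in $\xi'$ gives $|\partial^\alpha\Phi(x',t)|\leq C_{\alpha,N}(1+|x'|)^{-N}e^{-ct}$ for all $\alpha$ and $N$. Hence the series
\begin{equation}\label{K-def}
K(x):=\sum_{j\in\mathbb{Z}}2^{j(n-1)}\Phi(2^jx)
\end{equation}
converges, with all its derivatives, locally uniformly in $\overline{\R^n_+}\setminus\{0\}$. Thus $K$ is smooth on this set and $LK=0$. By \eqref{H-hom}, the $j$-th term of the series is $\cF^{-1}[\psi(2^{-j}\cdot)H(\cdot,t)](x')$. We use this in two ways.

For $t>0$, \eqref{H-hom} gives $|H(\xi',t)|\leq Ce^{-ct|\xi'|}$, so $K(\cdot,t)=\cF^{-1}H(\cdot,t)$ by dominated convergence. Using \eqref{H-hom} again, $K(x',t)=P^L_t(x')$ with $P^L:=K(\cdot,1)$. Thus $K$ is homogeneous of degree $1-n$, which implies \eqref{K-est}.

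For $t=0$, the $j$-th term is $(h_j-h_{j-1})I$, where $h_j(x'):=2^{j(n-1)}(\cF^{-1}\chi)(2^jx')$. If $x'\neq0'$, then $h_j(x')\to0$ as $j\to\pm\infty$, and the series telescopes to $K(x',0)=0$.

So $K$ is smooth on the closed upper unit hemisphere and vanishes on its rim, whence $|K(x',t)|\leq Ct$ there. By homogeneity, $|K(x)|\leq Ct|x|^{-n}$ in $\R^n_+$, which is the bound in \eqref{P-def}. In particular $P^L$ is integrable, so $\cF P^L$ is continuous and equals $H(\cdot,1)$ away from the origin. Finally, for any $\xi'\neq0'$,
\[
\int_{\R^{n-1}}P^L\,dx'=\lim_{\lambda\to0^+}H(\lambda\xi',1)
=\lim_{\lambda\to0^+}H(\xi',\lambda)=I.\qedhere
\]
\end{proof}

\section{Existence and Uniqueness Theorems}\label{S-3}

Theorem~\ref{thm:main} rests on the following two results, in which $L$ is as in \eqref{L-def}-\eqref{L-ell}. The second does not depend on the first, nor on Proposition~\ref{prop:P}.

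\begin{theorem}[Existence]\label{thm:ex}
If $f\in\W$, then \eqref{sol} defines a function $u\in\Ci(\R^n_+)$ which satisfies $Lu=0$ and \eqref{NM}, and $u\nt=f$ at every Lebesgue point of $f$.
\end{theorem}

\begin{theorem}[Uniqueness]\label{thm:un}
Let $u\in\Ci(\R^n_+)$ satisfy $Lu=0$, and suppose that
\begin{enumerate}
\item[(a)] $(1+t)^{-1}\|u(\cdot,t)\|_\W$ is bounded for $t>0$ and tends to $0$ as $t\to\infty$;
\item[(b)] $u(\cdot,t_j)\to0$ in $\mathcal{D}'(\R^{n-1})$ for some sequence $t_j\to0^+$.
\end{enumerate}
Then $u\equiv0$.
\end{theorem}

The solutions $u(x',t)=t\eta$, $\eta\in\CC^M$, show that the second half of (a) cannot be dropped.

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
For $(x',t)$ in a compact subset of $\R^n_+$ we have $|(\partial^\alpha K)(x'-y',t)|\leq C(1+|y'|)^{-n}$, by \eqref{P-def} if $\alpha=0$ and by \eqref{K-est} otherwise. So the integral in \eqref{sol} converges absolutely and may be differentiated under the integral sign. Hence $u$ is smooth and $Lu=0$.

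Fix $x_0'\in\R^{n-1}$ and let $m_g(r)$ be the mean of $|g|$ over $B_{n-1}(x_0',r)$. If $(x',t)\in\Gamma(x_0')$, then $t+|y'-x_0'|\leq(1+\kappa)(t+|y'-x'|)$ for all $y'$. Using \eqref{P-def}, and then splitting into dyadic annuli about $x_0'$, we get for $g\in\W$
\begin{equation}\label{dyadic}
|(P^L_t\ast g)(x')|
\leq C\int_{\R^{n-1}}\frac{t\,|g(y')|}{(t+|y'-x_0'|)^n}\,dy'
\leq C\sum_{j=0}^\infty2^{-j}m_g(2^jt).
\end{equation}
The choice $g=f$ gives \eqref{NM}.

Now let $x_0'$ be a Lebesgue point of $f$, and write $f-f(x_0')=g_1+g_2$, where $g_1$ vanishes outside $B_{n-1}(x_0',1)$ and $g_2$ vanishes inside. Since $P^L$ has integral $I$,
\[
u(x',t)-f(x_0')=(P^L_t\ast g_1)(x')+(P^L_t\ast g_2)(x').
\]
The function $m_{g_1}$ is bounded and tends to $0$ at $0$, so the series in \eqref{dyadic} for $g_1$ tends to $0$ with $t$. The integral in \eqref{dyadic} for $g_2$ is $O(t)$, because $g_2\in\W$. Thus $u\nt(x_0')=f(x_0')$.
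\end{proof}

For uniqueness we need Caccioppoli's inequality at the boundary, whose standard proof we include.

\begin{lemma}\label{lem:Cacc}
Let $v\in\Ci(\R^n_+)$ satisfy $Lv=0$, and suppose that its extension by zero is locally Lipschitz in $\R^n$. Then, with $C=C(L,n)$,
\begin{equation}\label{Cacc}
\int_{B_R^+}|\nabla v|^2\,dx\leq\frac{C}{R^2}\int_{B_{2R}^+}|v|^2\,dx,
\qquad\forall\,R>0.
\end{equation}
\end{lemma}

\begin{proof}
Take a real-valued $\zeta\in\Ci_0(B(0,2R))$ with $\zeta=1$ on $B(0,R)$ and $|\nabla\zeta|\leq C/R$. The function $g:=\zeta v$ is Lipschitz and compactly supported in $\R^n$. With summation over $r,s$ understood,
\begin{equation}\label{Garding}
\kappa_o\int_{\R^n_+}|\nabla g|^2
\leq{\rm Re}\int_{\R^n_+}\langle A_{rs}\partial_sg,\partial_rg\rangle,
\qquad
\int_{\R^n_+}\langle A_{rs}\partial_sv,\partial_r(\zeta g)\rangle=0.
\end{equation}
The inequality follows from \eqref{L-ell} and Plancherel's theorem in $\R^n$. For the identity, integrate $\langle Lv,\zeta g\rangle=0$ by parts over $\{t>\varepsilon\}$ and note that the boundary term is $O(\varepsilon)$. By the product rule,
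\begin{multline*}
\langle A_{rs}\partial_sg,\partial_rg\rangle-\langle A_{rs}\partial_sv,\partial_r(\zeta g)\rangle
\\
=(\partial_s\zeta)\langle A_{rs}v,\partial_rg\rangle
-(\partial_r\zeta)\big\langle A_{rs}(\partial_sg-v\,\partial_s\zeta),v\big\rangle.
\end{multline*}
Hence $\kappa_o\int|\nabla g|^2\leq C\int\big(|\nabla\zeta||v||\nabla g|+|\nabla\zeta|^2|v|^2\big)$. Young's inequality gives $\int|\nabla g|^2\leq C\int|\nabla\zeta|^2|v|^2$, and \eqref{Cacc} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:un}]
Let $\cV$ be the set of all functions
\begin{equation}\label{V-def}
v(x',t)=\int_{\R^{n-1}}\varphi(x'-y')\,u(y',t)\,dy',
\qquad\varphi\in\Ci_0(\R^{n-1}).
\end{equation}
Each $v\in\cV$ is a smooth null-solution of $L$ in $\R^n_+$. For $r<n$ we have $\partial_rv\in\cV$, since the derivative may be placed on $\varphi$. Also, $|v(x',t)|\leq C_\varphi(1+|x'|)^n\|u(\cdot,t)\|_\W$. So (a) and (b) give, for all $x\in\R^n_+$ and $x'\in\R^{n-1}$,
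\begin{equation}\label{V-prop}
|v(x)|\leq C_v(1+|x|)^{n+1},
\qquad
\lim_{t\to\infty}\frac{v(x',t)}{t}=0,
\qquad
\lim_{j\to\infty}v(x',t_j)=0.
\end{equation}

\smallskip
\noindent{\it Step 1: Lemma~\ref{lem:Cacc} applies to every $v\in\cV$.}
The equation $Lv=0$ says that
\[
F:=A_{nn}\partial_tv+\sum_{r<n}(A_{rn}+A_{nr})\partial_rv
\quad\mbox{satisfies}\quad
\partial_tF=-\sum_{r,s<n}A_{rs}\partial_r\partial_sv.
\]
The tangential derivatives appearing here belong to $\cV$, so they are bounded on each $B_R^+$. As $F(\cdot,1)$ is continuous, integration from $1$ to $t$ shows that $F$ is bounded on each $B_R^+$. Since $A_{nn}$ is invertible, so is $\partial_tv$. Thus $v$ is Lipschitz on each $B_R^+$, and its boundary values vanish by the last condition in \eqref{V-prop}. Its extension by zero is therefore locally Lipschitz.

\smallskip
\noindent{\it Step 2: tangential derivatives of high order vanish.}
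Let $v\in\cV$ and let $\partial^\gamma_{x'}$ be a tangential derivative of order $k$. Since $\cV$ is stable under tangential differentiation, we may apply \eqref{Cacc} $k$ times. For $R\geq1$ this gives
\begin{equation}\label{iterate}
\int_{B_R^+}|\partial^\gamma_{x'}v|^2\,dx
\leq\frac{C_k}{R^{2k}}\int_{B^+_{2^kR}}|v|^2\,dx
\leq C_{k,v}\,R^{3n+2-2k}.
\end{equation}
Letting $R\to\infty$, we find that $\partial^\gamma_{x'}v\equiv0$ whenever $2k>3n+2$.

\smallskip
\noindent{\it Step 3: descent on the order.}
Suppose that all tangential derivatives of $v$ of some order $k\geq1$ vanish, and let $w$ be one of order $k-1$. Then $w$ depends on $t$ alone, so $Lw=0$ reads $A_{nn}\partial_t^2w=0$. Hence $w=a+bt$ with $a,b\in\CC^M$. As $w\in\cV$, the two limits in \eqref{V-prop} give $b=0$ and $a=0$. By downward induction, $v\equiv0$. Since $\varphi$ in \eqref{V-def} is arbitrary, $u\equiv0$.
\end{proof}

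We can now identify the kernel of Proposition~\ref{prop:P}, reasoning as in \cite[\S5]{MMMM16}.

\begin{corollary}\label{cor:P}
The system $L$ has only one Poisson kernel.
\end{corollary}

\begin{proof}
Let $P$ and $Q$ be two of them, and let $f\in\Ci_0(\R^{n-1})$ be $\CC^M$-valued. Then
\[
u(x',t):=\big((P_t-Q_t)\ast f\big)(x')=\int_{\R^{n-1}}(P-Q)(y')\,f(x'-ty')\,dy'
\]
is a bounded smooth null-solution of $L$, which tends to $0$ pointwise as $t\to0^+$ by \eqref{P-def}. Theorem~\ref{thm:un} gives $(P-Q)\ast f=0$. As $f$ is arbitrary, $P=Q$.
\end{proof}

\section{Solution of the Dirichlet Problem}\label{S-4}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f\in\X\subset\W$. By Theorem~\ref{thm:ex}, the function \eqref{sol} is a smooth null-solution of $L$ with trace $f$ a.e., and it obeys \eqref{NM}. Since $\cM\X\subset\Y$ and $\Y$ is a function lattice, \eqref{NM} gives $\cN u\in\Y$. So this function solves \eqref{BVP}.

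If $u_1$ and $u_2$ both solve \eqref{BVP}, their difference $u$ satisfies
\[
|u(\cdot,t)|\leq\cN u_1+\cN u_2\in\W,\qquad\forall\,t>0,
\]
and $u(\cdot,t)\to0$ a.e.~as $t\to0^+$. Hence $\|u(\cdot,t)\|_\W$ is bounded, and it tends to $0$ as $t\to0^+$ by dominated convergence. Theorem~\ref{thm:un} yields $u_1=u_2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Kothe}]
Assume (a). If $g\in\X$, then $\cM g(x_0')<\infty$ for some $x_0'$. The second inequality in \eqref{dyadic} holds for any measurable $g$, and with $t=1$ it shows that $g\in\W$. So Theorem~\ref{thm:main} applies with $\Y=\X$. The equivalence of norms follows from $|f|\leq\cN u\leq C\cM f$ a.e.

For the converse we follow \cite{MMMM16}. Apply (b) to $L=\Delta$ and the datum $|f|$. Since $P^\Delta(x')=c_n(1+|x'|^2)^{-n/2}$ is positive and bounded below on the unit ball,
\[
\cM f\leq C\sup_{t>0}P^\Delta_t\ast|f|\leq C\cN u.
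\]
Hence $\|\cM f\|_\X\leq C\|f\|_\X$.
\end{proof}

\section{A Consequence of Fatou Type}\label{S-5}

The following by-product is not needed for Theorem~\ref{thm:main}. It is obtained in \cite[Theorem~1.6]{DMMM} for reflection invariant systems, and for general systems when the weight $(1+|x'|^n)^{-1}$ is replaced by $(1+|x'|^{n-1})^{-1}$; for the latter case see also \cite{MMMMM}. The use of weak compactness and of the harmonic semigroup in the proof is taken from \cite{MMMM16}.

\begin{theorem}\label{thm:Fatou}
Suppose that $L$ satisfies \eqref{L-def}-\eqref{L-ell}, and let $u\in\Ci(\R^n_+)$ be such that $Lu=0$ and $\cN u\in\W$. Then $f:=u\nt$ exists a.e., belongs to $\W$, and \eqref{sol} holds.
\end{theorem}

\begin{proof}
Write $u(\cdot,t)=b_t\,\cN u$ a.e., with $|b_t|\leq1$. Along some sequence $t_j\to0^+$ the functions $b_{t_j}$ have a weak-$\ast$ limit $b$ in $L^\infty(\R^{n-1})$. Then $f:=b\,\cN u$ belongs to $\W$, and $u(\cdot,t_j)\to f$ in $\mathcal{D}'(\R^{n-1})$.

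Put $U(\cdot,t):=P^L_t\ast f$. From $|P^L|\leq CP^\Delta$, the identity $P^\Delta_1\ast P^\Delta_t=P^\Delta_{1+t}$ (see \cite[p.\,62]{St}), and Tonelli's theorem,
\[
\frac{\|U(\cdot,t)\|_\W}{1+t}
\leq C\,\frac{(P^\Delta_{1+t}\ast|f|)(0')}{1+t}
\leq C\int_{\R^{n-1}}\frac{|f(y')|}{(1+t+|y'|)^n}\,dy'.
\]
The right side is bounded and tends to $0$ as $t\to\infty$. Next, if $\varphi\in\Ci_0(\R^{n-1})$, then $\varphi\ast f$ is continuous and belongs to $\W$. By Theorem~\ref{thm:ex}, $\varphi\ast U(\cdot,t)=P^L_t\ast(\varphi\ast f)$ tends to $\varphi\ast f$ everywhere as $t\to0^+$. Thus $U(\cdot,t)\to f$ in $\mathcal{D}'(\R^{n-1})$. Theorem~\ref{thm:un} now applies to $u-U$ and gives $u=U$. Finally, $u\nt=f$ a.e.~by Theorem~\ref{thm:ex}.
\end{proof}

\end{document}
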